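\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\bX}{\boldsymbol{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Winners by Convexity:\\
A Short Proof of Asymptotic Normality for Discrete Argmin Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract} We revisit the central limit theorem behind the argmin confidence sets of Zhang, Lee and Lei. It states that a cross-validated softmin statistic is asymptotically normal when its weighting parameter is $o(\sqrt n)$, whatever the dimension, the number of folds and the ties among the means. Earlier proofs rest on algorithmic stability. We give a proof of about one page that rests on the convexity of log-sum-exp. The statistic is an IID sum plus a remainder. Convexity bounds the remainder from above, and this suffices because the remainder has mean zero. The same argument proves consistency of the variance estimator and covers sub-exponential data with no restriction on the dimension.

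\section{Introduction}\label{sec:intro}

Suppose we observe independent and identically distributed (IID) vectors $X_1,\dots,X_n\in\R^p$ and want to know which coordinates of $\mu=\E X_1$ are smallest. The target is the set
\[
\Theta=\Big\{r\in[p]:\ \mu_r=\min_{s\in[p]}\mu_s\Big\}.
\]
If $X_{i,r}$ is the loss of model $r$ on test point $i$, for example, then $\Theta$ lists the best models.

\citet{zhang2024} build a confidence set for $\Theta$ by comparing each coordinate with an exponentially weighted average of its competitors, using weights learned by cross-validation. Their main result, Theorem~3.1 of that paper, is that the centered comparison statistic is asymptotically normal, with no restriction on $p$ or on ties. The difficulty is that each observation is used both for evaluation and for the weights of all other folds, so the summands are dependent.

In this work we give a short proof of that theorem in its full generality. The error in the learned weights is the gradient of a convex function. Since such a gradient is monotone, returning the held-out fold to the training data can only increase that fold's contribution to the remainder. Once this is done, all folds share the same weights and their contributions merge into a single term, whose expectation is bounded by Jensen's inequality. No observation is resampled, and no covariance between folds is estimated.

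\paragraph{Related work.}
The proof of \citet{zhang2024} has three parts: a central limit theorem (CLT) for stable statistics, adapted from \citet{austern2020} and proved by Slepian interpolation; first- and second-order stability bounds for the weights; and a comparison of variances by the Efron--Stein inequality. They also derive a version of the first part from a general Berry--Esseen bound.

The simplest earlier route we know uses the cross-validation CLT of \citet[Theorems~1 and~2]{bayle2020}, which needs only first-order stability. \citet[Sections~4, 5.3 and~5.4]{lei2025} gives a streamlined account of this theory and applies it to argmin inference. That route still has three steps. One bounds the effect on the weights of replacing an observation, proves an inequality that converts this into a variance bound for a dependent sum, and identifies the normalizing variance by Efron--Stein. We keep the plan of \citet{bayle2020} of approximating the statistic by an IID sum, but Lemma~\ref{lem:key} below replaces all three steps.

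Recent work also proceeds by replacing observations. \citet{fava2026} relaxes the stability requirement for general cross-fitted statistics under a locality condition. \citet[Example~2.4]{laha2026} bound the first and second differences of the leave-one-out softmin statistic, in fixed dimension and with deterministic centering.

Our ingredients have precedents in learning theory. Comparing empirical exponential weights with their population version through a log-partition function is the localization idea of PAC-Bayesian analysis \citep{catoni2007}. The merged term in our proof is a symmetrized Kullback--Leibler divergence, a type of quantity that \citet{aminian2021} use to characterize and bound the expected generalization error of the Gibbs algorithm. \citet{hogsgaard2026} compare leave-one-out with full-sample exponential weights deterministically and then sum over the sample. Their inequality runs in the opposite direction and gives a risk bound for strongly convex losses. Passing from a one-sided bound and a known mean to an $L_1$ bound is the device of \citet{scheffe1947}. Our contribution is to combine these ideas into a proof of the CLT, which to our knowledge has not been done before.

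\paragraph{Notation}
We write $[p]=\{1,\dots,p\}$, with $p\ge2$. The sample is divided into $V\ge 2$ folds $I_1,\dots,I_V$ of equal size, and $v_i$ is the fold containing $i$. The data outside fold $v$ are denoted by $\bX^{(-v)}$. They consist of $m=n-n/V\ge n/2$ points with average $\hat\mu^{(-v)}$. We put $Y_i=X_i-\mu$, and $e_r$ is the $r$th standard basis vector. The standard normal distribution function is $\Phi$, and $z_{1-\alpha}=\Phi^{-1}(1-\alpha)$.

\section{Methods}\label{sec:methods}

We first recall the procedure of \citet{zhang2024} and then isolate the term that needs to be bounded.

\subsection{The Cross-validated Softmin Statistic}

Fix $r\in[p]$ and a nonrandom $\lambda\ge0$. For each fold, let $\hat w^{(-v)}\in\R^p$ be the probability vector with
\[
\hat w^{(-v)}_r=0,\qquad \hat w^{(-v)}_s\propto\exp\big(-\lambda\hat\mu^{(-v)}_s\big)\quad(s\ne r).
\]
Its dependence on $r$ is suppressed. The weighted competitor is $Q_{i,r}=\ip{\hat w^{(-v_i)}}{X_i}$. Write $D_i=X_{i,r}-Q_{i,r}$, let $\bar D$ be the average of the $D_i$, and set
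\[
\hat\sigma_r^2=\frac1n\sum_{i=1}^n(D_i-\bar D)^2,\qquad
T_r=\frac{1}{\sqrt n\,\hat\sigma_r}\sum_{i=1}^nD_i,\qquad
\widehat C=\{r\in[p]:T_r<z_{1-\alpha}\}.
\]
Any convention may be used when $\hat\sigma_r=0$. The CLT concerns the centered statistic
\[
\tilde T_r=\frac1{\sqrt n\,\sigma_r}\sum_{i=1}^n(D_i-d_{i,r}),\qquad
\sigma_r^2=\Var(D_1),\qquad d_{i,r}=\E\big[D_i\mid\bX^{(-v_i)}\big].
\]

\subsection{Reduction to a Mean-zero Remainder}

Let $\pi$ be the probability vector of population weights: $\pi_r=0$ and $\pi_s\propto\exp(-\lambda\mu_s)$ for $s\ne r$. The variables $\xi_i=\ip{e_r-\pi}{X_i}$ are IID. Since $\hat w^{(-v_i)}$ is a function of $\bX^{(-v_i)}$, which is independent of $X_i$, we have $d_{i,r}=\ip{e_r-\hat w^{(-v_i)}}{\mu}$. Hence
\begin{equation}\label{eq:decomp}
\sum_{i=1}^n(D_i-d_{i,r})=\sum_{i=1}^n(\xi_i-\E\xi_i)+R,
\qquad R=\sum_{i=1}^n\ip{\pi-\hat w^{(-v_i)}}{Y_i}.
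\end{equation}
The same independence gives $\E R=0$. It remains to show that $R$ is of smaller order than $\sqrt n$ and that $\sigma_r^2$ is close to $\Var(\xi_1)$.

\section{Asymptotic Normality and Coverage}\label{sec:main}

The following is Theorem~3.1 of \citet{zhang2024}, with the uniformity in $x$ made explicit. Throughout, $p$, $V$, $\lambda$ and the law of $X_1$ may vary with $n$, while $M$ and $\kappa$ are fixed positive constants. In particular, the leave-one-out case $V=n$ is included.

\begin{theorem}\label{th:main}
Suppose that
\begin{enumerate}
\item $|X_{1,s}|\le M$ almost surely for every $s\in[p]$;
\item every eigenvalue of $\operatorname{Cov}(X_1)$ is at least $\kappa$;
\item $\lambda=o(\sqrt n)$.
\end{enumerate}
Then
\[
\lim_{n\to\infty}\ \max_{r\in[p]}\ \sup_{x\in\R}\big|\PP(\tilde T_r\le x)-\Phi(x)\big|=0.
\]
\end{theorem}

Section~\ref{sec:key} states the one lemma we need. Appendix~\ref{app:main} proves both the lemma and the theorem. The other results of this section are by-products, proved in Appendices~\ref{app:var} and~\ref{app:unbounded}.

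\begin{corollary}\label{cor:coverage}
In the setting of Theorem~\ref{th:main}, $\liminf_{n}\min_{r\in\Theta}\PP(r\in\widehat C)\ge1-\alpha$.
\end{corollary}

\begin{remark}\label{rem:tails}
(Unbounded entries) Condition~1 can be weakened to $\max_s\E\exp(|X_{1,s}|/M)\le2$ with conditions~2 and~3 unchanged; see Proposition~\ref{prop:unbounded}. This covers all entries with tails $\PP(|X_{1,s}|>t)\le2\exp(-t^\gamma/K)$ for fixed $\gamma\ge1$ and $K>0$. For such entries, \citet[Proposition~E.2]{zhang2024} require $\lambda=o(\sqrt n/\log^{1/\gamma}p)$ and an upper bound on the eigenvalues of $\operatorname{Cov}(X_1)$. Both the logarithmic factor and the upper bound can therefore be dropped.
\end{remark}

\subsection{Variance Estimation}

Corollary~\ref{cor:coverage} also needs $\hat\sigma_r$ to be consistent. \citet[Theorem~3.7]{zhang2024} prove this by a separate stability argument. Here it follows from the estimate that identifies $\sigma_r$.

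\begin{theorem}\label{th:var}
In the setting of Theorem~\ref{th:main}, $\hat\sigma_r/\sigma_r\to1$ in probability along every sequence $r=r_n\in[p]$.
\end{theorem}

\subsection{Key Ingredient to Theorem~\ref{th:main}}\label{sec:key}

\begin{lemma}\label{lem:key}
Under condition~1 of Theorem~\ref{th:main}, for every $\lambda\ge0$, $r\in[p]$ and $v\in[V]$,
\[
\E|R|\le8\lambda M^2
\qquad\text{and}\qquad
\E\big\|\hat w^{(-v)}-\pi\big\|_1^2\le\frac{2\lambda^2M^2}{n}.
\]
\end{lemma}

Both bounds come from the centered log-sum-exp function
\begin{equation}\label{eq:H}
H(y)=\log\Big(\sum_{s}\pi_se^{y_s}\Big)-\ip{\pi}{y},\qquad y\in\R^p.
\end{equation}
They do not involve $p$ because the coordinates enter $H$ through an average under $\pi$, so no union bound is taken.

Besides Jensen's inequality, the proof of the lemma uses two textbook facts \citep[Lemma~2.2 and Theorem~4.19]{blm2013}.
\begin{itemize}
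\item \emph{Hoeffding's lemma.} If $Z$ has mean zero and takes values in an interval of length $2M$, then $\E e^{tZ}\le e^{t^2M^2/2}$ for all $t\in\R$.
\item \emph{Pinsker's inequality.} Probability vectors $a$ and $b$ satisfy $\|a-b\|_1^2\le2\,\mathrm{KL}(a\|b)$, where $\mathrm{KL}(a\|b)=\sum_{s:\,a_s>0}a_s\log(a_s/b_s)$.
\end{itemize}

\section{Discussion}

The proof separates the roles of the two components of the procedure. Exponential weighting gives the remainder a small upper bound, and cross-validation gives it mean zero. Together they make it negligible at the scale $\sqrt n$ when $\lambda=o(\sqrt n)$.

The argument relies on the statistic being linear in the held-out observation, with coefficients given by the gradient of a convex function of the training sum. It therefore does not replace the general stability CLTs cited in Section~\ref{sec:intro}, which apply to other learning algorithms. Like the original theorem, it takes $\lambda$ to be nonrandom. The data-driven tuning and empirical standardization that \citet{zhang2024} use in practice would need a further argument.

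\appendix

\section{Proofs of Lemma~\ref{lem:key} and Theorem~\ref{th:main}}\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
If $\lambda=0$, then $\hat w^{(-v)}=\pi$ and both bounds are trivial. Assume $\lambda>0$.

The function $H$ in \eqref{eq:H} is convex, being a log-sum-exp minus a linear function. Let $\pi^y$ be the probability vector with $\pi^y_s\propto\pi_se^{y_s}$. Directly from the definitions,
\[
\nabla H(y)=\pi^y-\pi,\qquad H(y)=\mathrm{KL}(\pi\|\pi^y)\ge0.
\]
For $I\subseteq[n]$ and $t\in\R$, the linear part of $H(t\sum_{i\in I}Y_i)$ has mean zero. Jensen's inequality, independence and Hoeffding's lemma therefore give
\begin{equation}\label{eq:EH}
\E H\Big(t\sum_{i\in I}Y_i\Big)\le\log\sum_s\pi_s\big(\E e^{tY_{1,s}}\big)^{|I|}\le\frac{t^2M^2|I|}{2}.
\end{equation}

Put $U_v=-(\lambda/m)\sum_{i\in I_v}Y_i$ and $U=\sum_vU_v$. Then $U-U_v=-\lambda(\hat\mu^{(-v)}-\mu)$, so $\hat w^{(-v)}=\pi^{U-U_v}$. By Pinsker's inequality and \eqref{eq:EH},
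\[
\E\big\|\hat w^{(-v)}-\pi\big\|_1^2\le2\,\E H(U-U_v)\le\frac{\lambda^2M^2}{m}\le\frac{2\lambda^2M^2}{n}.
\]
For the remainder, convexity gives
\begin{equation}\label{eq:chain}
\frac{\lambda}{m}R=\sum_{v}\ip{\nabla H(U-U_v)}{U_v}
\le\sum_{v}\ip{\nabla H(U)}{U_v}
=\ip{\nabla H(U)}{U}\le H(2U)-H(U).
\end{equation}
The first inequality is the monotonicity of $\nabla H$, namely $\ip{\nabla H(y)-\nabla H(y')}{y-y'}\ge0$. The second says that $H$ lies above its tangent plane at $U$. Since $H\ge0$, \eqref{eq:chain} implies $\max(R,0)\le(m/\lambda)H(2U)$. Using $\E R=0$, and then \eqref{eq:EH} with $t=-2\lambda/m$ and $I=[n]$, we obtain
\[
\E|R|=2\,\E\max(R,0)\le\frac{2m}{\lambda}\,\E H(2U)\le\frac{4\lambda M^2n}{m}\le8\lambda M^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $r=r_n\in[p]$ be any sequence, and put $\tau_r^2=\Var(\xi_1)$. Since $\pi_r=0$, we have $\tau_r^2\ge\kappa\|e_r-\pi\|_2^2\ge\kappa$. Also $D_i-\xi_i=\ip{\pi-\hat w^{(-v_i)}}{X_i}$. The triangle inequality for standard deviations and Lemma~\ref{lem:key} give
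\begin{equation}\label{eq:sd}
(\sigma_r-\tau_r)^2\le\E(D_1-\xi_1)^2\le M^2\,\E\big\|\hat w^{(-v_1)}-\pi\big\|_1^2\le\frac{2\lambda^2M^4}{n}\to0,
\end{equation}
so $\sigma_r/\tau_r\to1$. By \eqref{eq:decomp},
\[
\frac{\sigma_r}{\tau_r}\,\tilde T_r=\frac1{\sqrt n}\sum_{i=1}^n\frac{\xi_i-\E\xi_i}{\tau_r}+\frac{R}{\sqrt n\,\tau_r}.
\]
The summands in the first term are IID, have mean zero and variance one, and are bounded by $4M/\sqrt\kappa$. By Lyapunov's CLT this term converges in distribution to $\mathcal N(0,1)$. By Lemma~\ref{lem:key}, the second term has $L_1$ norm at most $8\lambda M^2/\sqrt{\kappa n}\to0$. Slutsky's theorem shows that $\tilde T_{r_n}$ converges in distribution to $\mathcal N(0,1)$. Since $\Phi$ is continuous, $\sup_x|\PP(\tilde T_{r_n}\le x)-\Phi(x)|\to0$. Choosing $r_n$ to maximize this supremum proves the theorem.
\end{proof}

\section{Proofs of Theorem~\ref{th:var} and Corollary~\ref{cor:coverage}}\label{app:var}

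\begin{proof}[Proof of Theorem~\ref{th:var}]
Let $\hat\tau_r$ be the empirical standard deviation of $\xi_1,\dots,\xi_n$, with divisor $n$. The $\xi_i$ are IID with uniformly bounded fourth moments, so $\hat\tau_r^2-\tau_r^2\to0$ in probability by Chebyshev's inequality. The triangle inequality for empirical standard deviations and \eqref{eq:sd} give
\[
\E(\hat\sigma_r-\hat\tau_r)^2\le\frac1n\sum_{i=1}^n\E(D_i-\xi_i)^2=\E(D_1-\xi_1)^2\to0.
\]
The claim follows because $\tau_r^2\ge\kappa$ and $\sigma_r/\tau_r\to1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:coverage}]
We follow the deduction in \citet{zhang2024}. Let $r=r_n\in\Theta$ minimize $\PP(r\in\widehat C)$. Then $d_{i,r}=\sum_s\hat w^{(-v_i)}_s(\mu_r-\mu_s)\le0$, so $T_r\le(\sigma_r/\hat\sigma_r)\tilde T_r$ whenever $\hat\sigma_r>0$. By Theorems~\ref{th:main} and~\ref{th:var}, $\PP(\hat\sigma_r>0)\to1$ and the right side converges in distribution to $\mathcal N(0,1)$. Hence $\liminf_n\PP(T_r<z_{1-\alpha})\ge1-\alpha$.
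\end{proof}

\section{Normality for Sub-exponential Entries}\label{app:unbounded}

\begin{proposition}\label{prop:unbounded}
Theorems~\ref{th:main} and~\ref{th:var} and Corollary~\ref{cor:coverage} remain true when condition~1 is replaced by
\[
\max_{s\in[p]}\E\exp(|X_{1,s}|/M)\le2.
\]
\end{proposition}

\begin{proof}
Boundedness was used in three places: in Hoeffding's lemma, in the second inequality of \eqref{eq:sd}, and to control the moments of $\xi_1$.

Expanding the exponential gives $\E|X_{1,s}|^k\le k!\,M^k$, and hence $\E|Y_{1,s}|^k\le k!\,(2M)^k$, for all integers $k\ge1$. For $|t|\le1/(4M)$ it follows that
\[
\E e^{tY_{1,s}}\le1+\sum_{k\ge2}(2M|t|)^k\le1+8M^2t^2\le e^{t^2(4M)^2/2}.
\]
The proof of Lemma~\ref{lem:key} applies \eqref{eq:EH} only with $|t|\le2\lambda/m\le4\lambda/n$. The lemma therefore holds with $4M$ in place of $M$ as soon as $n\ge16\lambda M$, which is true for all large $n$.

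Next, Minkowski's inequality gives $\E|\ip{a}{X_1}|^k\le k!\,M^k\|a\|_1^k$ for every fixed $a\in\R^p$. Taking $k=2$ and $a=\pi-\hat w^{(-v_1)}$, conditionally on $\bX^{(-v_1)}$, we get
\[
\E(D_1-\xi_1)^2\le2M^2\,\E\big\|\hat w^{(-v_1)}-\pi\big\|_1^2\to0,
\]
as required in \eqref{eq:sd}. Taking $k=4$ and $a=e_r-\pi$ bounds $\E\xi_1^4$ uniformly. This suffices for Lyapunov's CLT in Appendix~\ref{app:main} and for Chebyshev's inequality in Appendix~\ref{app:var}. The rest of the proofs is unchanged.
\end{proof}

\end{document}
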